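# Classical and quantum charges trapped by a point nucleus: Large Z asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many electrons a fixed nucleus of charge $Z$ can retain for all time when nothing is assumed about their energy. For classical point electrons we show that the maximal number is $2Z$ plus a correction of exact order $\sqrt Z$. The upper bound, $2Z+1+\sqrt{4Z+1}$, also holds for the many-body Schrödinger equation. There it improves the bound $4Z+1$ of Lenzmann and Lewin and applies to embedded eigenvalues. The proof treats the virial of the repulsion as a quadratic form on empirical measures, which can be minimized explicitly. The extremal ions are found by a minimax argument.

## 1 Introduction

This paper asks how much of the screening of a nucleus survives when the electrons move. A nucleus of charge $Z$ surrounded by more than $Z$ electrons repels distant electrons, so one expects the surplus to leave. For ground states this is the ionization problem. For excited and time-dependent states there is no minimality to exploit, and much less is known.

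A rough computation shows that the expectation needs care. Spread $N$ electrons evenly over a sphere of radius $r$ around the nucleus. The outward force on a test electron is $-Z/r^2$ just inside the layer and $(N-Z)/r^2$ just outside. An electron belonging to the layer feels the mean value,
$$\frac{N/2-Z}{r^2}.\tag{1}$$
So a single layer might be held up to $N\approx 2Z$. But such a layer is unstable, and it is not clear that any exact solution realizes it.

For quantum ground states, Lieb [Li84] proved $N<2Z+1$. The maximal number is asymptotic to $Z$ [LSST88], and a recent preprint [OA26] shows that strict binding forces $N\le Z+C$. For classical electrons kept outside a hard core, Capet and Friesecke [CF09] showed that energy minimizers exist only up to $N=Z+o(Z)$.

For general states, the best energy-independent bounds known to us are those of Lenzmann and Lewin [LL13]. The Schrödinger evolution retains at most $4Z+1$ electrons on time average. The Hartree evolution retains at most $4Z$, or $2Z$ for radial solutions. Chen and Siedentop obtained $4Z$ for the Vlasov and time-dependent Thomas–Fermi equations (see [Na22, Section 5]). The optimality of the bound $4Z+1$ is raised among the open problems in [Na12].

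Our main results are

- the solution of the problem for classical point electrons, up to the constant in the second term (Theorem 1.1);
- the replacement of the factor 4 by 2 in all the models above, with no symmetry assumption (Theorems 1.2, 1.3).

The potential energy of the electrons is
$$V_{N,Z}(X)=-\sum_{i=1}^N\frac Z{|x_i|}+\sum_{i<j}\frac1{|x_i-x_j|},$$
defined on the set $\mathcal X_N$ of configurations $X=(x_1,\dots,x_N)$ of distinct points in $\mathbb R^3\setminus\{0\}$. The classical motion is given by
$$\ddot x_i=-\nabla_iV_{N,Z}(X).\tag{2}$$
Let $N_{cl}(Z)$ be the supremum of those $N$ for which (2) has a bounded solution $X:[0,\infty)\to\mathcal X_N$. Put
$$B(Z):=2Z+1+\sqrt{4Z+1}.$$
This is the positive root of $n-\sqrt{2n}=2Z$.

**Theorem 1.1** (Classical atoms)

a) *For all $Z>0$ we have $N_{cl}(Z)\le B(Z)$.*

b) *There is $Z_0$ with the following property. If $Z\ge Z_0$ and $N$ is even with $2Z\le N\le 2Z+\frac14\sqrt Z$, then (2) has a solution which is at rest or rotates rigidly about an axis through the nucleus.*

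*In particular, for $Z\ge Z_0$,*
$$2Z+\tfrac14\sqrt Z-2\;\le\; N_{cl}(Z)\;\le\;2Z+2\sqrt Z+2 .$$

Thus (1) predicts the right answer, and asymptotic neutrality fails for classical atoms in motion.

In the quantum and mean-field models, part of the charge may stay while the rest disperses. We measure the part which stays as in [LL13].

**Definition.** The *retained charge* of a time-dependent density $\rho\ge0$ is
$$\mathcal N(\rho):=\sup_{R>0}\ \limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_{|x|\le R}\rho(t,x)\,dx\,dt .$$

**Theorem 1.2** (Quantum atoms) *Let $H_{N,Z}=-\frac12\Delta+V_{N,Z}$ and let $\Psi_0\in H^1(\mathbb R^{3N})$ be normalized. Let $\rho(t)$ be the sum of the $N$ one-particle marginals of $|e^{-itH_{N,Z}}\Psi_0|^2$. Then $\mathcal N(\rho)\le B(Z)$. In particular, for $N>B(Z)$ the operator $H_{N,Z}$ has no eigenvalue, isolated or embedded.*

No permutation symmetry is assumed, and spin can be included by summing over components. Note that $B(Z)<4Z+1$ as soon as $Z>(1+\sqrt2)/2$.

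For mean-field models, write $\Phi_\rho=-Z/|x|+\rho*|x|^{-1}$. We consider the Hartree equation
$$i\partial_tu=-\tfrac12\Delta u+\Phi_{|u|^2}\,u\tag{3}$$
and the balance laws
$$\partial_t\rho+\operatorname{div}j=0,\qquad \partial_tj+\operatorname{div}\Pi=-\rho\nabla\Phi_\rho .\tag{4}$$
By a *fluid solution* we mean a $C^1$ solution of (4) on $[0,\infty)\times(\mathbb R^3\setminus\{0\})$ with constant finite mass such that
$$\begin{pmatrix}\rho&j^T\\ j&\Pi\end{pmatrix}\text{ is symmetric and positive semidefinite},\qquad \sup_t\int\big(\rho^{5/3}+\operatorname{tr}\Pi\big)\,dx<\infty .$$
This covers regular solutions, with conserved finite mass and energy, of time-dependent Thomas–Fermi theory, where $j=\rho v$ and $\Pi=\rho v\otimes v+c\rho^{5/3}I$. It also covers the velocity moments of such solutions of the Vlasov equation with bounded phase space density.

**Theorem 1.3** (Mean-field atoms)

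a) *Every $H^1$ solution of (3) satisfies $\mathcal N(|u|^2)\le2Z$.*

b) *Every fluid solution satisfies $\mathcal N(\rho)\le 2Z$.*

c) *Every fluid solution with radial density satisfies $\mathcal N(\rho)\le Z$.*

All the upper bounds except c) come from one inequality. With $\xi(x)=|x|x$, define the *virial kernel*
$$K(x,y):=\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^3}.$$
Symmetrizing the repulsive forces gives
$$-\sum_i\xi(x_i)\cdot\nabla_iV_{N,Z}=\frac12\sum_{i\ne j}K(x_i,x_j)-ZN .\tag{5}$$
The factor 4 in [LL13] comes from the pointwise bound $K\ge\frac12$, which is attained at $y=-x$. In the sense of quadratic forms, however, $K\ge1$.

**Theorem 1.4** (Minimal virial)

a) *For every $X\in\mathcal X_N$,*
$$\sum_{i\ne j}K(x_i,x_j)\ge N^2-\sqrt2\,N^{3/2}.$$

b) *For every nonnegative $\rho\in L^1(\mathbb R^3)$,*
$$\iint K(x,y)\rho(x)\rho(y)\,dx\,dy\ge\Big(\int\rho\Big)^2 .$$

We now compare these results with what is known or expected.

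In quantum mechanics it is conjectured that $H_{N,Z}$ has no eigenvalue for $N>Z+C$, and that the sharp bound for (3) is about $1.21Z$ [LL13, Na22]. We do not prove these conjectures. Theorem 1.1 b) shows that an argument which applies equally to (2) cannot prove the first one, or even Lieb's bound $2Z+1$ for all eigenvalues. For time-dependent Thomas–Fermi theory the conjectured bound is $Z$ [Na22, Section 5]. Theorem 1.3 c) proves it in the radial case only.

On the classical side, a rotating regular $N$-gon requires $Z>\frac14\sum_{j=1}^{N-1}\csc(\pi j/N)$, so it holds only $O(Z/\log Z)$ electrons. Spatial relative equilibria bifurcating from it are studied in [CGL22]. We know of no earlier construction of bounded orbits with an excess charge proportional to $Z$.

Our treatment of the virial resembles that of the energy in [CF09]. There a sum over pairs is read as a quadratic form in the empirical measure, and the kernel is truncated so that the diagonal can be put back. The form is then minimized by splitting off a spherical charge distribution, using Newton's theorem and Fourier positivity. We take similar steps for $K$, with a truncation adapted to its scale invariance.

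The field $\xi$ and the kinetic energy estimate (9) are due to [LL13]. A reduction to radial measures for related kernels in the ground state problem appears in [HPS25]. Section 5 uses a saddle point argument in the manner of [Ra86], and a cluster analysis like the one for central configurations in [Sh71].

The paper is organized as follows. Section 2 proves Theorem 1.4. Section 3 deduces the general upper bounds, and Section 4 treats radial fluids. Section 5 constructs the rotating ions.

## 2 Analysis of the virial kernel

For $x,y\neq0$ let $r\ge s$ be the two numbers $|x|,|y|$. Write $a=s/r=e^{-\tau}$, and let $c$ be the cosine of the angle between $x$ and $y$. Let
$$G(z)=(1-2cz+z^2)^{-1/2}=\sum_{\ell\ge0}z^\ell P_\ell(c)\qquad(0\le z<1)$$
be the generating function of the Legendre polynomials. Since $|x-y|^{-1}=r^{-1}G(s/r)$, for $x\ne y$ we have
$$K(x,y)=-(r^2\partial_r+s^2\partial_s)\big[r^{-1}G(s/r)\big]=G(a)+(1-a)\,aG'(a).$$
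For $\varepsilon>0$ we truncate this kernel by setting
$$K_\varepsilon(x,y):=G(z)+(1-a)\,zG'(z),\qquad z=ae^{-\varepsilon}.$$
Equivalently,
$$K_\varepsilon=\sum_{\ell\ge0}e^{-\varepsilon\ell}k_\ell(\tau)P_\ell(c),\qquad k_\ell(\tau)=(\ell+1)e^{-\ell|\tau|}-\ell e^{-(\ell+1)|\tau|}.\tag{6}$$
The series converges uniformly, and $K_\varepsilon(x,x)=(1-e^{-\varepsilon})^{-1}$.

The spherical term is $k_0\equiv1$. This is Newton's theorem: the spherical part of the virial does not depend on the radii. The remaining terms form a sum of squares, as shown in the Appendix.

**Lemma 2.1** *For all $x_1,\dots,x_N\neq0$ we have $\sum_{i,j}K_\varepsilon(x_i,x_j)\ge N^2$.*

We also need to know that the truncation hardly increases the kernel.

**Lemma 2.2** *For $x\ne y$ we have $K_\varepsilon(x,y)\le e^{\varepsilon/2}K(x,y)$.*

**Proof** Fix $x,y$. Put $D(u)=2\cosh u-2c$ and $g=D^{-1/2}$, so that $G(e^{-u})=e^{u/2}g(u)$. With
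$$h(u):=\tfrac{1+a}2\,g(u)-(1-a)\,g'(u)$$
we have $K=e^{\tau/2}h(\tau)$ and $K_\varepsilon=e^{(\tau+\varepsilon)/2}h(\tau+\varepsilon)$. So it suffices to show that $h'\le0$ for $u>\tau$. Differentiating gives
$$D^{3/2}h'=-\frac{1+a}2\sinh u+(1-a)\Big(\cosh u-\frac{3\sinh^2u}{D}\Big).$$
Since $D\le2\cosh u+2$, the last bracket is at most $\frac12(3-\cosh u)\le1$. Hence
$$D^{3/2}h'\le\frac{1+a}2\big(2\tanh(\tau/2)-\sinh u\big)\le0,$$
because $2\tanh(\tau/2)\le\tau\le\sinh u$. ∎

**Proof of Theorem 1.4** Apply Lemma 2.2, put back the diagonal, and apply Lemma 2.1:
$$\sum_{i\neq j}K(x_i,x_j)\ge e^{-\varepsilon/2}\Big(N^2-\frac N{1-e^{-\varepsilon}}\Big)=e^{-\varepsilon/2}N^2-\frac N{2\sinh(\varepsilon/2)}\ge N^2-\frac{\varepsilon N^2}2-\frac N\varepsilon .$$
The choice $\varepsilon=\sqrt{2/N}$ gives a).

For b), let $m=\int\rho>0$ and choose $N$ independent random points with law $\rho/m$. Taking expectations in a) gives
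$$N(N-1)\,m^{-2}\iint K\rho\rho\ge N^2-\sqrt2N^{3/2}.$$
Divide by $N^2$ and let $N\to\infty$. ∎

## 3 Escape of excess charge

Here we prove Theorems 1.1 a), 1.2 and 1.3 a), b). Write $B=B(Z)$ and
$$\phi(n):=\tfrac n2\big(n-\sqrt{2n}-2Z\big).$$
By Theorem 1.4 a), the expression (5) is at least $\phi(N)$. Factorizing gives $\phi(n)=q(n)(n-B)$, where
$$q(n)=\frac n2\cdot\frac{\sqrt n+\sqrt B-\sqrt2}{\sqrt n+\sqrt B}$$
is increasing and positive for $n>0$. Therefore
$$\phi(n)\ge q(B)(n-B)\qquad\text{for all }n\ge0.\tag{7}$$

**Proof of Theorem 1.1 a)** The function $|x|^3/3$ is convex and has gradient $\xi$. Along a solution of (2), therefore,
$$\frac{d^2}{dt^2}\sum_i\frac{|x_i|^3}3\ge-\sum_i\xi(x_i)\cdot\nabla_iV_{N,Z}\ge\phi(N).$$
If $N>B$, the right hand side is a positive constant, so a solution on $[0,\infty)$ is unbounded. ∎

For the other models we cut off $\xi$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals 1 on $[0,1]$ and 0 on $[2,\infty)$. For $L>0$ define $f=f_L$ by $f(0)=f'(0)=0$ and $f''(r)=2r\chi(r/L)$. Put
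$$\xi_L(x)=\nabla f(|x|),\qquad w_L(x)=f'(|x|)/|x|^2 .$$
The function $f(|x|)$ is convex. The field $\xi_L$ is bounded and equals $\xi$ on $\{|x|\le L\}$. Moreover $0\le w_L\le1$, $w_L$ vanishes at infinity, and $|f''''|\le C/L$.

By convexity, every pair of electrons makes a nonnegative contribution to the virial of $\xi_L$. Let $n_L$ be the number of electrons in $\{|x|\le L\}$. Keeping only the pairs in this ball, we get from Theorem 1.4 a) and (7)
$$-\sum_i\xi_L(x_i)\cdot\nabla_iV_{N,Z}\ge q(B)(n_L-B)-Z\sum_{|x_i|>L}w_L(x_i).\tag{8}$$

The next lemma disposes of the last term. It uses that mass may be lost, but not gained, in a weak* limit.

**Lemma 3.1** *Let $\rho(t)\ge0$ have constant finite mass, and let $\kappa>0$ and $b,C$ be constants. Suppose that for each $L$ there is a bounded function $A_L$ such that, for all $T>0$,*
$$A_L(T)-A_L(0)\ge\int_0^T\Big[\kappa\Big(\int_{|x|\le L}\rho-b\Big)-Z\int_{|x|\ge L}w_L\,\rho-\frac CL\Big]dt .$$
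*Then $\mathcal N(\rho)\le b$.*

**Proof** Let $\rho_T$ be the average of $\rho$ over $[0,T]$, and fix $R$. Choose $T_k\to\infty$ along which $\int_{|x|\le R}\rho_{T_k}$ tends to its upper limit $m$, and $\rho_{T_k}$ converges weak* to a finite measure $\mu$. The function $w_L1_{\{|x|\ge L\}}$ is upper semicontinuous, is at most 1, and vanishes at infinity. Dividing the hypothesis by $T_k$, we obtain for $L>R$
$$\kappa(m-b)\le Z\mu(\{|x|\ge L\})+C/L .$$
Now let $L\to\infty$. ∎

**Proof of Theorem 1.2** Let
$$A_L(t)=\sum_i\operatorname{Im}\int\overline\Psi\;\xi_L(x_i)\cdot\nabla_i\Psi .$$
This is bounded in $t$, because $\Psi(t)$ is bounded in $H^1$. The virial identity reads
$$\dot A_L=\sum_i\mathcal T_i(\Psi)-\int\sum_i\xi_L(x_i)\cdot\nabla_iV_{N,Z}\,|\Psi|^2 .$$
Here $\mathcal T_i$ denotes the form
$$\mathcal T(u)=\int\overline{\nabla u}\cdot D^2f\,\nabla u-\frac14\int(\Delta^2f)\,|u|^2$$
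in the variable $x_i$, integrated over the other variables.

For $H^2$ data the identity follows by integration by parts and Hardy's inequality. The coefficients $D^2f$ and $\Delta^2f$ are $O(1)$ and $O(1/|x|)$, and the pair terms are $O(1/|x_i-x_j|)$. So the integrated identity extends by continuity to $H^1$ data.

With $r=|x|$ we have $\Delta^2f=f''''+4f'''/r$ and $\overline{\nabla u}\cdot D^2f\,\nabla u\ge f''|\partial_ru|^2$. A radial integration by parts gives
$$\int f''\Big|\partial_ru+\frac ur\Big|^2dx=\int f''|\partial_ru|^2dx-\int\frac{f'''}r|u|^2dx .$$
Consequently
$$\mathcal T(u)\ge-\frac14\int f''''|u|^2\ge-\frac CL\|u\|_2^2 .\tag{9}$$
The expectation of $n_L$ is $\int_{|x|\le L}\rho$. Hence (8) and (9) give the hypothesis of Lemma 3.1 with $b=B$.

For an eigenfunction, $\rho$ is constant in time and $\mathcal N(\rho)=N$. This proves the last assertion. ∎

**Proof of Theorem 1.3 a), b)** Let $m_L=\int_{|x|\le L}\rho$. We symmetrize, discard the pairs which do not lie in the ball, and apply Theorem 1.4 b). Since $\frac12m_L^2-Zm_L\ge Z(m_L-2Z)$, we obtain
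$$-\int\rho\,\xi_L\cdot\nabla\Phi_\rho\ge Z(m_L-2Z)-Z\int_{|x|\ge L}w_L\,\rho .\tag{10}$$

Equation (3) is globally well posed in $H^1$, conserves mass, has solutions bounded in $H^1$, and preserves $H^2$ (see [LL13] and the references there). As before, $A_L=\operatorname{Im}\int\bar u\,\xi_L\cdot\nabla u$ is bounded and satisfies
$$\dot A_L=\mathcal T(u)-\int\rho\,\xi_L\cdot\nabla\Phi_\rho,\qquad\rho=|u|^2 .$$
Now a) follows from (9), (10) and Lemma 3.1.

For a fluid solution put $A_L=\int\xi_L\cdot j$. This is bounded, since $|j|^2\le\rho\operatorname{tr}\Pi$. Test the second equation in (4) with $\xi_L$, cut off near 0 and near infinity.

The cutoff errors tend to zero, because $\Pi$ is bounded in $L^1$, $\xi_L$ is bounded, and $\xi_L=O(|x|^2)$ at the origin. The force term converges absolutely by the Hardy–Littlewood–Sobolev inequality, as $\rho$ is bounded in $L^{3/2}$. Thus
$$\dot A_L=\int D^2f:\Pi-\int\rho\,\xi_L\cdot\nabla\Phi_\rho .$$
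The first term is nonnegative, so (10) and Lemma 3.1 give b). ∎

## 4 Neutrality of radial fluids

Here we prove Theorem 1.3 c). In a continuous spherical layer the outer part is repelled by the inner part, so the balance (1) cannot be maintained. We detect this with a multiplier that depends on the solution, in the spirit of the functional in [Bo87].

Let $M$ be the total mass, let $\hat x=x/|x|$, and put
$$Q(t,r)=\int_{|x|\le r}\rho,\qquad J(t,r)=\int_{|x|=r}j\cdot\hat x\,dS,\qquad S(t,r)=\int_{|x|=r}\hat x\cdot\Pi\hat x\,dS .$$
The continuity equation, conservation of mass and the $L^1$ bound on $j$ give $\partial_tQ=-J$. The Cauchy–Schwarz inequality gives $J^2\le S\,\partial_rQ$.

Take the radial component of the momentum equation. Using $\Pi:\nabla\hat x\ge0$ and Newton's theorem, we find
$$\partial_tJ+\partial_rS\ge\frac{Q-Z}{r^2}\,\partial_rQ .$$
Let $\theta=(Q-Z)_+$. Then, almost everywhere,
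$$\partial_t(\theta J)+\partial_r(\theta S)\ge1_{\{Q>Z\}}\big(S\,\partial_rQ-J^2\big)+\frac{\theta^2}{r^2}\,\partial_rQ\ge\frac{\partial_r(\theta^3)}{3r^2}.$$

By Hölder's inequality, $Q\le Cr^{6/5}$ uniformly in $t$, so $\theta$ vanishes for small $r$. Integrate over $[0,T]\times(0,\infty)$ with a cutoff at large $r$. The cutoff can be removed because $\int S\,dr$ is bounded. Since $\partial_r(\theta^3)\ge0$, we obtain
$$\frac1{3R^2}\int_0^T\big(Q(t,R)-Z\big)_+^3\,dt\le2M\sup_t\int|j|\,dx$$
for all $R$ and $T$. By Hölder's inequality the time average of $(Q(t,R)-Z)_+$ tends to zero. Hence $\mathcal N(\rho)\le Z$. ∎

## 5 Rigidly rotating negative ions

Here we prove Theorem 1.1 b). Write $x^\perp$ for the projection of $x$ onto the horizontal plane, and $\sigma$ for the rotation by $\pi$ about the vertical axis. If
$$\nabla_iV_{N,Z}(X)=\omega^2x_i^\perp\qquad(i=1,\dots,N)\tag{11}$$
for some $\omega\ge0$, then rotating $X$ about the vertical axis with angular velocity $\omega$ gives a solution of (2). So we seek critical points of
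$$W(X):=V_{N,Z}(X)-\tfrac12\sum_i|x_i^\perp|^2 .$$
We take $N=2n$ and work on
$$\mathcal Y:=\{X\in\mathcal X_N\;:\;x_{n+i}=\sigma x_i\ \text{ for }i\le n\}.$$
In these configurations no electron lies on the axis.

We look for a saddle point, obtained by maximizing over radii and minimizing over directions. The main difficulty is that a group of electrons could collapse onto the nucleus while the energy stays bounded. We exclude this by showing that such a group must be large. It then screens the nucleus so strongly that the other electrons violate Theorem 1.4.

### 5.1 Layers and equilibria

The first lemma is a symmetric version of a type of estimate due to Wagner [Wa90].

**Lemma 5.1** *For each even $N$ there is $(e_1,\dots,e_N)\in\mathcal Y$ on the unit sphere such that*
$$U_i:=\sum_{j\ne i}\frac1{|e_i-e_j|}<N-\sqrt{N/32}\qquad\text{for all }i.$$

**Proof** Let $p(e)=|e-\sigma e|^{-1}$. Its mean over the sphere is $\pi/4$. Choose unit vectors $e_1,\dots,e_n$ minimizing
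$$\sum_{i<j\le n}\Big(\frac1{|e_i-e_j|}+\frac1{|e_i-\sigma e_j|}\Big)+\sum_{i\le n}p(e_i),$$
and set $e_{n+i}=\sigma e_i$. The minimum is finite, so the configuration lies in $\mathcal Y$.

Fix $i\le n$. Let $U$ be the Coulomb potential of the $N-2$ points other than $e_i$ and $\sigma e_i$; call these points $y_j$. Minimality in $e_i$ says that
$$m:=U_i=\min_{|e|=1}\big(U(e)+p(e)\big).$$
By Newton's theorem $U$ has mean $N-2$ on the sphere, so $m\le N$.

Put $\eta=\sqrt{2/N}$, and define $b\in(0,1)$ by $b^{-1/2}-b^{1/2}=\eta$. Then $1-b^{1/2}\le\eta/2$. For unit vectors $e,y$ we have $|be-y|^2=b(|e-y|^2+\eta^2)$. Hence
$$U(e)=b^{1/2}U(be)+\sum_j\psi_j(e),\qquad\psi_j(e)=\frac1{|e-y_j|}-\frac1{\sqrt{|e-y_j|^2+\eta^2}}\ge0 .$$

Inside the ball, $U$ is the Poisson integral of its boundary values. (Move the $y_j$ slightly outwards and use dominated convergence.) Therefore $U(be)\ge m-\tilde p(e)$, where $\tilde p\ge0$ is the Poisson integral of $p$ evaluated at $be$. The mean of $\tilde p$ is again $\pi/4$.

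It follows that the nonnegative function $U+p+\tilde p-m$ is at least $\sum_j\psi_j-\eta N/2$. Since $\psi_j\ge0$ and $1/\eta+\eta N/2=\sqrt{2N}$, we get
$$U+p+\tilde p-m\ge\sum_j\big(\psi_j-\eta N/2\big)_+\ge\sum_j\Big(\frac1{|e-y_j|}-\sqrt{2N}\Big)_+ .$$
The cap $\{|e-y_j|\le d\}$ has normalized area $d^2/4$, so each term on the right has mean $1/(4\sqrt{2N})$. Taking means gives
$$N-2+\frac\pi2-m\ge\frac{N-2}{4\sqrt{2N}}\ge\sqrt{N/32}-\frac14 .$$
Since $2-\pi/2>1/4$, the assertion follows. ∎

The second lemma says that a small group of electrons cannot be in equilibrium around a large nucleus.

**Lemma 5.2** *If $Z>0$ and $Y\in\mathcal X_k$ is a critical point of $V_{k,Z}$, then $Z\le k(1+\log k)^2$.*

**Proof** By scaling and relabelling we may assume $|y_1|=\min_i|y_i|=1$. Let $\delta_1\le\dots\le\delta_{k-1}$ be the distances from $y_1$ to the other electrons.

Fix $m$. Let $\zeta(y)+y_1$ be the nearest point projection of $y$ onto the closed ball of radius $\delta_m$ about $y_1$. The map $\zeta$ is monotone, and $|\zeta|\le\delta_m$. Multiplying the equilibrium equations by $\zeta(y_i)$ and summing, we get
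$$\sum_{i<j}\frac{(\zeta(y_i)-\zeta(y_j))\cdot(y_i-y_j)}{|y_i-y_j|^3}=Z\sum_i\frac{\zeta(y_i)\cdot y_i}{|y_i|^3}\le Zk\,\delta_m .$$
All terms on the left are nonnegative. At least $m^2/2$ pairs lie in the ball, and each contributes at least $1/(2\delta_m)$. Hence
$$1/\delta_m\le2\sqrt{Zk}/m .$$

Since $|y_j|\ge1$, we have $2y_1\cdot(y_1-y_j)\le|y_1-y_j|^2$. The radial force balance at $y_1$ therefore gives
$$Z=\sum_{j\neq1}\frac{y_1\cdot(y_1-y_j)}{|y_1-y_j|^3}\le\frac12\sum_{m=1}^{k-1}\frac1{\delta_m}\le\sqrt{Zk}\,(1+\log k).$$
This is the assertion. ∎

### 5.2 Proof of Theorem 1.1 b)

Choose $Z_0\ge1$ so large that
$$\sqrt{6Z}\,\big(1+\log\sqrt{6Z}\big)^2<Z\qquad\text{for all }Z\ge Z_0 .\tag{12}$$
Fix $Z$ and $N$ as in the theorem. Both stay fixed in all the limits below. Put
$$d_i(X)=\min\Big\{1,\ |x_i|,\ \min_{j\ne i}|x_i-x_j|\Big\},\qquad g(X)=\Big(\sum_id_i^2\,|\nabla_iW|^2\Big)^{1/2}.$$

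**Step 1** *Existence of almost critical configurations*

We claim that $\inf_{\mathcal Y}g=0$. Suppose instead that $g\ge g_0>0$ on $\mathcal Y$, and consider the flow
$$\dot x_i=-d_i^2\,\nabla_iW/g .$$
The vector field is locally Lipschitz and, by symmetry, tangent to $\mathcal Y$. Since $|\dot x_i|\le d_i$, distances between particles and to the nucleus shrink at most exponentially, and positions grow at most linearly. So the flow exists for all times. Along it, $\dot W=-g\le-g_0$.

Take the $e_i$ from Lemma 5.1. Since $2Z\le N\le2Z+\frac14\sqrt Z$, we have $N-\sqrt{N/32}\le2Z$. Hence $\gamma:=Z-\frac12\max_iU_i>0$.

For $\lambda\in\mathbb R^n$ define $X(\lambda)\in\mathcal Y$ by $x_i=r_ie_i$, where $r_i=r_{n+i}=\exp(\lambda_i)$. From $|x_i-x_j|^2\ge r_ir_j|e_i-e_j|^2$ we get
$$\frac1{|x_i-x_j|}\le\frac12\Big(\frac1{r_i}+\frac1{r_j}\Big)\frac1{|e_i-e_j|}.$$
Summing over pairs,
$$W(X(\lambda))\le-\sum_i\Big(\frac\gamma{r_i}+\frac12r_i^2|e_i^\perp|^2\Big).$$
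The right hand side is negative and tends to $-\infty$ as $|\lambda|\to\infty$. On the other hand, $W\ge W_0:=-ZN-N/2$ whenever all $|x_i|=1$.

Choose a closed ball $\mathcal B\subset\mathbb R^n$ about 0 such that $W(X(\lambda))<W_0$ on $\partial\mathcal B$. Let $X(\lambda,t)$ be the flow starting from $X(\lambda)$, and put
$$\pi_t(\lambda)=\big(\log|x_i(\lambda,t)|\big)_{i\le n}.$$
Then $\pi_0$ is the identity. Since $W$ decreases along the flow, $\pi_t$ never vanishes on $\partial\mathcal B$. By homotopy invariance of the Brouwer degree, $\pi_t$ has a zero in $\mathcal B$ for every $t$. At this zero, $W_0\le W\le-g_0t$, which is impossible for large $t$. The claim follows.

From now on $X$ runs through a sequence in $\mathcal Y$ with $g(X)\to0$. We pass to subsequences without comment.

**Step 2** *Separation of the electrons*

We claim that, for some $\kappa\in(0,1]$,
$$|x_i-x_j|\ge\kappa\min\{1,|x_i|\}\qquad\text{for all }i\ne j.\tag{13}$$
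Otherwise the minimum of $|x_i-x_j|/\min\{1,|x_i|\}$ tends to zero. We may assume it is attained at a fixed pair $(i,j)$. Put $\ell=|x_i-x_j|$, so that $\ell\to0$.

Let $I$ be the set of indices $k$ for which $|x_k-x_i|/\ell$ stays bounded; for the other indices we may assume this ratio tends to infinity. For $k\in I$ we have $\min\{1,|x_k|\}/\min\{1,|x_i|\}\to1$. By minimality of the pair, $d_k\ge\ell/2$ eventually.

Let $\zeta_k$ be the position of $x_k$ relative to the barycentre of the group $I$. Then $|\zeta_k|=O(\ell)$, so
$$\sum_{k\in I}\zeta_k\cdot\nabla_kW=O(g)\to0 .$$
The nucleus and the electrons outside $I$ exert forces $o(\ell^{-2})$ on the group. Hence
$$-\sum_{k\in I}\zeta_k\cdot\nabla_kW=\sum_{k<l,\ k,l\in I}\frac1{|x_k-x_l|}+\sum_{k\in I}|\zeta_k^\perp|^2+o(1/\ell)\ge\frac{1-o(1)}\ell .$$
This contradiction proves (13). It follows that
$$\min\{1,|x_i|\}\,|\nabla_iW|\to0\qquad\text{for all }i.\tag{14}$$

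**Step 3** *No escape to infinity*

Suppose that $|x_i|\to\infty$ for $i$ in a nonempty set $I$, while the other positions stay bounded. Choose $i\in I$ with $|x_i^\perp|$ maximal, and let $e=x_i^\perp/|x_i^\perp|$.

The forces on $x_i$ from the other electrons in $I$ have nonnegative components along $e$. The forces from the nucleus and the remaining electrons tend to zero. Applying (13) to $x_i$ and $\sigma x_i$, we find
$$-e\cdot\nabla_iW\ge|x_i^\perp|-o(1)\ge\kappa/2-o(1).$$
This contradicts (14). So the sequence is bounded.

**Step 4** *Decomposition into scales*

We may assume that all ratios $|x_i|/|x_j|$ converge in $[0,\infty]$. Put $i$ and $j$ in the same group if the limit is finite and nonzero. The groups are then ordered by distance from the nucleus.

Consider a group of $n'$ electrons, and let $k$ be the number of electrons in the groups inside it. Let $\ell$ be the distance of one of its members from the nucleus. We may assume that $\ell^3\to\omega^2\in[0,\infty)$ and that $x_i/\ell\to y_i$ for the members of the group. By (13), the $y_i$ form a configuration $Y\in\mathcal X_{n'}$.

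By (14) and Step 3, $\ell^2\nabla_iW\to0$ on the group. In this limit the outer groups exert no force, and the inner groups act as a point charge at the origin. Hence
$$\nabla_iV_{n',\,Z-k}(Y)=\omega^2y_i^\perp .\tag{15}$$

**Step 5** *There is only one scale*

Suppose there are at least two groups. Apply (15) to the outermost one, for which $n'=N-k$. Multiply by $\xi(y_i)$ and sum. The right hand side becomes nonnegative, so (5) and Theorem 1.4 a) give
$$n'-\sqrt{2n'}\le2(Z-k).$$
Since $2Z\le N\le3Z$, it follows that
$$k\le2Z-N+\sqrt{2N}\le\sqrt{6Z}.$$

The innermost group therefore has at most $\sqrt{6Z}$ electrons. Its scale tends to zero, since the outer groups are bounded. So it satisfies (15) with $\omega=0$ and with the full charge $Z$. By Lemma 5.2, this contradicts (12).

Thus a single group contains all $N$ electrons, and (15) is exactly (11). This completes the proof of Theorem 1.1. ∎

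## Appendix: Positivity of the truncated virial kernel

We prove Lemma 2.1. For $\ell\ge1$, the Fourier transform of the function $k_\ell$ in (6) is
$$\widehat{k_\ell}(p)=2\ell(\ell+1)\Big(\frac1{p^2+\ell^2}-\frac1{p^2+(\ell+1)^2}\Big).$$
It is positive and integrable. Let $Y_{\ell m}$ be orthonormal spherical harmonics, and write $\hat x_i=x_i/|x_i|$. The addition theorem states that
$$P_\ell(\hat x_i\cdot\hat x_j)=\frac{4\pi}{2\ell+1}\sum_mY_{\ell m}(\hat x_i)\overline{Y_{\ell m}(\hat x_j)} .$$
Insert this and the Fourier inversion formula for $k_\ell(\log|x_i|-\log|x_j|)$ into (6). Since $k_0\equiv1$, we obtain
$$\sum_{i,j}K_\varepsilon(x_i,x_j)=N^2+\sum_{\ell\ge1}\frac{2e^{-\varepsilon\ell}}{2\ell+1}\sum_m\int_{\mathbb R}\widehat{k_\ell}(p)\,\Big|\sum_j|x_j|^{\mathrm ip}\,Y_{\ell m}(\hat x_j)\Big|^2dp .$$
Every term after the first is nonnegative. ∎
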